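\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
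\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Symmetries and matching paths of a Lefschetz fibration]
{The symmetry group of a Lefschetz fibration and its matching paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every sufficiently large genus we construct a Lefschetz fibration over the
sphere whose group of liftable braids is not finitely generated and has
infinitely many orbits on the set of matching paths. The monodromy group of the
fibration acts on the Euclidean plane, with six singular fibers giving point
reflections and all the others acting trivially. This lets the liftable braids
act on a surface of genus two, where both phenomena can be seen.
\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz fibration $p\colon X\to S^2$ is encoded by a finite amount of data,
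and our goal is to show that its symmetries need not be. Let $\Sigma$ be the
fiber, a closed oriented surface of genus $g\ge 2$, and let $\Delta\subset S^2$
be the set of critical values. The fibration is determined by its monodromy
\[
\rho\colon \pi_1(S^2\ssm\Delta)\to\Mod(\Sigma),
\]
see \cite{Kas,Mat}. On a standard system of generators $\rho$ gives a
\emph{positive relation}: a sequence of right-handed Dehn twists along essential
curves whose product is $1$. Every positive relation occurs in this way.

The symmetry group of these data is the group of \emph{liftable braids}
\[
\Br(p):=\{\beta\in\Mod(S^2,\Delta)\ :\ \rho\circ\beta_*
\text{ is conjugate to $\rho$ in $\Mod(\Sigma)$}\}.
\]
Its elements are the mapping classes of the base that are covered by a
fiber-preserving diffeomorphism of $X$. The simplest ones come from
\emph{matching paths}. These are the embedded arcs in $S^2$, taken up to isotopy,
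that meet $\Delta$ exactly in their two end points and along which the two
vanishing cycles become isotopic. The half twist along a matching path is
liftable, and $\Br(p)$ permutes the matching paths.

\begin{theorem}[Main theorem]\label{thm:main}
For every sufficiently large $g$ there is a relatively minimal Lefschetz
fibration $p\colon X\to S^2$ of genus $g$ with the following properties.
\begin{enumerate}
\item[(i)] The group $\Br(p)$ is not finitely generated. In fact it has a
subgroup of finite index whose abelianization has infinite rank.
\item[(ii)] The matching paths of $p$ fall into infinitely many orbits under
$\Br(p)$.
\end{enumerate}
\end{theorem}

It follows that the group of isotopy classes of fiber-preserving diffeomorphisms
of $X$ is not finitely generated. The proof also applies to the subgroup of
$\Br(p)$ generated by the half twists along matching paths, and to the stabilizer
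of the positive relation under the Hurwitz action of the Artin braid group
(Remark \ref{rem:hurwitz}).

Matching paths are of interest because they give Lagrangian spheres in $X$, with
the half twist lifting to the Dehn twist in the sphere. Conversely, Auroux,
Mu\~noz and Presas \cite{AMP} showed that every Lagrangian sphere comes from a
matching path in a pencil of high degree. The problem of describing all matching
paths, and in particular of deciding whether finitely many of them produce the
rest under the symmetries, goes back to Donaldson \cite{Don}; see also
\cite{Aur06}. Part (ii) gives a negative answer for Lefschetz fibrations.
Donaldson's setting allows base points, and we do not settle that case. Our
examples are fiber sums, so by a theorem of Stipsicz \cite{Sti} they have no
section of square $-1$. This leaves:

\begin{question}
Does Theorem \ref{thm:main} hold for some Lefschetz pencil with nonempty base
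locus? Does it hold for some holomorphic fibration?
\end{question}

Earlier work on liftable braids mostly concerns fibers of dimension zero or of
small genus. For a finite branched cover the liftable braids have finite index,
so that finite generation is automatic; Mulazzani and Piergallini \cite{MP}
studied their generation by powers of half twists. L\"onne \cite{Lon} determined
the Hurwitz stabilizers of certain short factorizations related to elliptic
surfaces. More recently Jackson \cite{Jac} gave a method for showing that
$\Br(p)$ has infinite index in $\Mod(S^2,\Delta)$. We know of no earlier
fibration over the sphere for which (i) or (ii) was established.

\medskip
The difficulty with any such statement is that it concerns \emph{all} symmetries
of a positive relation, and these relations tend to be long and to have large
monodromy groups. We therefore build a relation of which almost nothing is
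visible. We label the loops in $\Sigma$ by the elements of a group $\Pi$, chosen
so that the mapping classes which respect the labelling act on the Euclidean
plane. Many twists act trivially, and we call these \emph{silent}. Certain
separating twists act as point reflections. The main step is to show that the
square of such a twist can be cancelled by a positive product of silent twists.
We thus obtain a positive relation whose visible part consists of three pairs of
equal point reflections.

The six visible critical values are the branch points of a surface $C$ of genus
two, and the point reflections give a homomorphism $H_1(C)\to\ZZ^2$. The liftable
braids preserve it up to a finite group, whereas the matching paths give
infinitely many classes in its kernel. This proves (ii). For (i) we appeal to
Mess's description \cite{Mess} of the Torelli group of $C$. The mechanism in this
last step is close to the one behind McCullough's theorem \cite{McC} that the
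twist group of a handlebody is not finitely generated.

Two further devices are borrowed. We make a relator embedded by adding handles,
as in \cite{Gom,ABKP}, and we conjugate a block of a relation by Hurwitz moves, as
in \cite{Aur05}. The Appendix supplies the one positive relation from which we
start. It is a variant of the double cover fibrations in \cite{Mat,Kor} and can
be read separately.

\tableofcontents

\section{A labelled surface and its mapping classes}

Curves are simple and closed unless we say otherwise, and $T_c$ is the
right-handed twist along $c$. We use the standard facts about twists in
\cite{FM}, notably the \emph{lantern relation}: in a four-holed sphere, the
product of the four boundary twists equals the product, in a suitable order, of
the twists along three interior curves. These three curves divide the boundary
circles into pairs in the three possible ways, and any two essential curves that
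meet in two points and are not isotopic can serve as two of them.

\subsection{A plane crystallographic group}
Let $D\subset\GL_2(\ZZ)$ be the symmetry group of the square, and let
$A:=\ZZ^2\rtimes D$ be the group of isometries of the plane that preserve
$\ZZ^2$. It has trivial center, and so we regard it as a subgroup of $\Aut(A)$.
Put
\[
v_0=(0,0),\qquad v_1=(1,0),\qquad v_2=(0,1).
\]
We write $D_i\subset A$ for the stabilizer of $v_i$ and $z_i$ for the point
reflection in $v_i$. The group $D_i$ is dihedral of order $8$. It is generated by
two line reflections $r_i,s_i$, and their commutator is the central element
$z_i$. Let $Z=\langle\zeta\rangle$ be cyclic of order $3$ and put
\[
\Pi:=A*Z .
\]

\begin{lemma}\label{lem:out}
Every element of $\Out(\Pi)$ has a unique representative which preserves both $A$
and $Z$. Restricting it to $A$ defines a homomorphism $\Out(\Pi)\to\Aut(A)$.

Every automorphism of $A$ preserves the translation subgroup $\ZZ^2$ and acts on
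it as an element of $D$.
\end{lemma}

\begin{proof}
The group $A$ is virtually $\ZZ^2$, hence freely indecomposable, and it has no
element of order $3$. By the Kurosh subgroup theorem, an automorphism of $\Pi$
takes each of $A$ and $Z$ to a conjugate of itself. After composing with an inner
automorphism we may assume that it preserves $A$ and takes $Z$ to $wZw^{-1}$.
Since these two subgroups generate $\Pi$, the normal form theorem gives
$w\in AZ$. So a further conjugation by an element of $A$ produces the required
representative. It is unique because $A$ and $Z$ are their own normalizers and
meet trivially.

The translations are the elements of $A$ with finitely many conjugates, so they
form a characteristic subgroup. An automorphism of $A$ acts on it by an element
of $\GL_2(\ZZ)$ which normalizes $D$. That element preserves the standard inner
product up to a scalar and has determinant $\pm1$. Hence it lies in $D$.
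\end{proof}

\subsection{The labelled surface}\label{sub:surface}
A \emph{labelling} of a closed oriented surface with base point is a homomorphism
from its fundamental group to $\Pi$. We represent it by a map to $K(\Pi,1)$ which
is constant on a disc around the base point. To form the connected sum of several
labelled surfaces, we remove these discs, glue what remains to a sphere with
holes, and let the map be constant on that sphere. Up to a homeomorphism that
respects the labelling, the result does not depend on the order or the bracketing
of the summands.

For $a\in\Pi$, let $Y(a)$ be the torus whose standard generators have the labels
$a$ and $1$. For $i=0,1,2$, let $Q_i$ be the surface of genus two whose standard
generators have the labels $r_i,s_i,r_i,s_i$; this makes sense because $z_i^2=1$.
Let $t\in A$ be the translation by $v_1$ and put
\[
B:=Q_0\,\#\,Q_1\,\#\,Q_2\,\#\,Y(t)\,\#\,Y(\zeta).
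\]
This surface has genus $8$, and its labelling is surjective. For an integer
$m\ge 4$ we define
\[
\Sigma:=B\,\#\,B\,\#\,\underbrace{Y(1)\,\#\cdots\#\,Y(1)}_{m-1},
\]
and we denote its labelling by $\phi\colon\pi_1(\Sigma)\twoheadrightarrow\Pi$.
So $\Sigma$ has genus $g=m+15$. We call the $m-1$ one-holed tori that come from
the summands $Y(1)$ the \emph{blank handles}. A curve is \emph{null} if its label
is trivial.

We single out some pairwise disjoint subsurfaces of $\Sigma$, each with one
boundary circle.
\begin{itemize}
\item The subsurface $P$, of genus $3$, consists of the two summands $Y(\zeta)$
and one blank handle.
\item For $i=0,1,2$, the one-holed tori $E_{i1},E_{i2},E_{i3}$ are three of the
four standard handles of the two copies of $Q_i$.
\end{itemize}
We join them to the base point by arcs that meet only there and avoid the other
blank handles. The standard choice of arcs gives
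\begin{equation}\label{eq:labels}
\begin{gathered}
\phi(\pi_1P)=Z,\qquad \phi(\partial P)=1,\qquad \phi(\pi_1(\Sigma\ssm P))=A,\\
\phi(\pi_1E_{ij})=D_i,\qquad \phi(\partial E_{ij})=z_i .
\end{gathered}
\end{equation}

The \emph{hull} of some of these subsurfaces is a regular neighborhood of their
union with their arcs. We write $T[F_1\cdots F_k]$ for the twist along the
boundary of the hull of $F_1,\dots,F_k$. We will only take hulls of subsurfaces
among $P,E_{i1},E_{i2},E_{i3}$ for a fixed $i$. The boundary of such a hull has
the label $z_i^{e}$, where $e$ is the number of tori $E_{ij}$ involved. If we
remove $F_1,F_2,F_3$ from their hull, then a four-holed sphere remains. Hence
\begin{equation}\label{eq:lantern}
T[F_1]\,T[F_2]\,T[F_3]\,T[F_1F_2F_3]=T[F_1F_2]\,T[F_2F_3]\,T[F_1F_3],
\end{equation}
provided that the three subsurfaces are numbered in the appropriate cyclic order.

\subsection{The action on the plane}
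Let $\Scal\subset\Mod(\Sigma)$ be the stabilizer of the normal subgroup
$\ker\phi$. An element of $\Scal$ induces an outer automorphism of $\Pi$, so that
Lemma \ref{lem:out} gives a homomorphism
\[
\theta\colon\Scal\to\Aut(A).
\]

\begin{lemma}\label{lem:theta}
The twist along a null curve lies in $\ker\theta$, and so do $T[E_{ij}]$ and
$T[E_{i1}E_{i2}E_{i3}]$. The twist $T[PE_{ij}]$ lies in $\Scal$, and
$\theta(T[PE_{ij}])=z_i$.
\end{lemma}

\begin{proof}
A twist along a null curve does not change the label of any loop.

The twist along the boundary of a hull is the identity on the fundamental group
of the hull. On the fundamental group of the complement it is conjugation by the
boundary loop or its inverse. In all the remaining cases that loop has the label
$z_i$.

For the hull of one or three of the tori $E_{ij}$, the labels inside the hull lie
in $D_i$, which $z_i$ centralizes. So the twist changes $\phi$ by an overall
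conjugation.

For the hull of $P$ and $E_{ij}$, let $\alpha$ be the automorphism of $\Pi$ which
is the identity on $Z$ and conjugation by $z_i$ on $A$. By \eqref{eq:labels}, the
homomorphisms $\phi\circ T[PE_{ij}]_*$ and $\alpha\circ\phi$ agree on $\pi_1P$,
on $\pi_1E_{ij}$ and on the fundamental group of the complement of the hull. They
are therefore equal.
\end{proof}

\section{Positive relations made of silent twists}

\subsection{Silent twists}
\begin{definition}
An essential curve $c$ in $\Sigma$ is \emph{silent} if $T_c\in\ker\theta$ and
either $c$ is nonseparating and null, or $c$ cuts off a subsurface of genus at
most $3$. We then also call $T_c$ silent. Let $\Mcal$ be the monoid generated by
the silent twists, and let $\Ncal:=\Mcal\cap\Mcal^{-1}$ be its group of units.
\end{definition}

The silent curves are permuted by $\Scal$, and so $\Ncal$ is a normal subgroup of
$\Scal$. We will use the following observation twice: if a product of silent
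twists lies in $\Ncal$, then so does each factor. Indeed, if $x,y\in\Mcal$ and
$xy\in\Ncal$, then $x^{-1}=y(xy)^{-1}$ and $y^{-1}=(xy)^{-1}x$ lie in $\Mcal$.

\begin{lemma}\label{lem:blank}
The twist along a nonseparating curve in a blank handle lies in $\Ncal$.
\end{lemma}

\begin{proof}
Let $\Omega\subset B$ be the disc on which the labelling map is constant. Take the
double cover of $B$ that is branched at $2m$ interior points of $\Omega$ and is
trivial over $B\ssm\Omega$, and pull back the labelling. The preimage
$\widetilde\Omega$ of $\Omega$ has genus $m-1$ and two boundary circles, and its
complement consists of two copies of $B\ssm\Omega$. So we can identify this cover
with the labelled surface $\Sigma$, in such a way that the blank handles lie in
$\widetilde\Omega$.

Proposition \ref{prop:appendix} gives a positive relation whose curves are
preimages of arcs in $B$ that join two branch points. Such a curve is null,
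because its image in $B$ is contractible. It is nonseparating, because its
complement is a double cover of a connected surface which still has branch points.
So these twists are silent, and all of them lie in $\Ncal$. One of the arcs lies
in $\Omega$, and its preimage is for the same reason a nonseparating curve of
$\widetilde\Omega$. The mapping classes supported in $\widetilde\Omega$ preserve
$\phi$ and are transitive on its nonseparating curves. The lemma now follows from
the normality of $\Ncal$.
\end{proof}

\begin{lemma}\label{lem:null}
Let $y$ be a null curve such that some component of $\Sigma\ssm y$ contains two
blank handles. Then $T_y\in\Ncal$.
\end{lemma}

\begin{proof}
For $j=1,2$, let $a_j,b_j$ be curves in the $j$th of these handles which meet
once. If a null curve $c$ meets $a_j$ exactly once, then $T_{a_j}T_c\in\Scal$
takes $a_j$ to $c$. So $T_c\in\Ncal$ by Lemma \ref{lem:blank}.

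Join a point to $y$, $b_1$ and $b_2$ by three arcs which meet only in that point,
avoid $a_1$ and $a_2$, and meet $y\cup b_1\cup b_2$ only at their other ends. A
neighborhood of these arcs, together with one-sided collars of the three curves,
is a four-holed sphere having $y$, $b_1$, $b_2$ among its boundary circles. Every
loop in it has trivial label. Each of the six curves other than $y$ in its
lantern relation runs once along $b_1$ or along $b_2$, and therefore meets $a_1$
or $a_2$ exactly once. So these six twists lie in $\Ncal$, and hence so does
$T_y$.
\end{proof}

This applies to every hull with null boundary, since at least two blank handles
lie outside it. Let $d_i$ be the boundary of the hull of $P$ and $E_{i1}$. It cuts
off a subsurface of genus $4$, and $\theta(T_{d_i})=z_i$. The next proposition is
the heart of the construction.

\begin{proposition}\label{prop:square}
For $i=0,1,2$ we have $T_{d_i}^2\in\Ncal$.
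\end{proposition}

\begin{proof}
We fix $i$ and write $E_j$ for $E_{ij}$. First apply \eqref{eq:lantern} to
$E_1,E_2,E_3$. The three curves on the right have the label $z_i^2=1$, so their
twists lie in $\Ncal$ by Lemma \ref{lem:null}. The four curves on the left cut off
subsurfaces of genus $1$, $1$, $1$ and $3$, and they are silent by Lemma
\ref{lem:theta}. It follows that $T[E_j]\in\Ncal$ for $j=1,2,3$.

Next apply \eqref{eq:lantern} to $P,E_j,E_k$ with $j\ne k$. The twists $T[P]$,
$T[E_jE_k]$ and $T[PE_jE_k]$ are along null curves, and lie in $\Ncal$ by Lemma
\ref{lem:null}. So the images $\delta_j$ of the $T[PE_j]$ in the group
$\Scal/\Ncal$ satisfy $\delta_j\delta_k=1$ whenever $j\neq k$. Hence
$\delta_1=\delta_2^{-1}=\delta_3=\delta_1^{-1}$.
\end{proof}

\subsection{Recovering the labelling from curves}
We want every symmetry of our fibration to respect $\phi$. For this we need enough
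null vanishing cycles, and it is only here that $m$ must be large.

\begin{lemma}\label{lem:relators}
If $m$ is sufficiently large, then $\ker\phi$ is normally generated by finitely
many nonseparating curves whose twists lie in $\Ncal$.
\end{lemma}

\begin{proof}
Collapsing each blank handle to a point gives a map $\kappa\colon\Sigma\to B\#B$
which respects the labellings. The kernel of $\kappa_*$ is normally generated by
nonseparating curves in the blank handles, and Lemma \ref{lem:blank} applies to
these.

Since $\Pi$ is finitely presented, the kernel of the labelling of $B\#B$ is
normally generated by finitely many immersed loops with transverse double points.
Let $N$ bound the number of double points of each of them. This number does not
depend on $m$, and we assume that $m\ge N+4$.

Let $\ell$ be one of these loops. After an ambient isotopy, each double point of
$\ell$ is the image of a blank handle, $\ell$ passes once through the image of one
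further blank handle, and it avoids the images of the others. There are at least
two of the latter. In a handle over a double point we replace the two crossing
strands by two disjoint arcs with the same end points. In the further handle we
choose an arc that meets some closed curve of that handle exactly once. The result
is a nonseparating curve $y\subset\Sigma$ with $\kappa(y)$ homotopic to $\ell$. It
is null and avoids two blank handles, so $T_y\in\Ncal$ by Lemma \ref{lem:null}.
\end{proof}

\subsection{The fibration}\label{sub:fibration}
From now on $m$ is as in Lemma \ref{lem:relators}. This allows every sufficiently
large genus. By Proposition \ref{prop:square} there are positive relations
\[
U_i=(T_{d_i},\,T_{d_i},\,\text{silent twists}),\qquad i=0,1,2 .
\]
By Lemma \ref{lem:relators} there is also a positive relation $U_3$ made of silent
twists, whose nonseparating curves normally generate $\ker\phi$.

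\begin{definition}
We let $p\colon X\to S^2$ be the Lefschetz fibration defined by the concatenation
$W:=U_0U_1U_2U_3$. We denote by $\Delta_0\subset\Delta$ the set of the six
critical values that belong to the twists $T_{d_i}$.
\end{definition}

All the curves in $W$ are essential, so $p$ is relatively minimal. Its monodromy
$\rho$ takes values in $\Scal$.

\begin{lemma}\label{lem:rigid}
Let $\beta\in\Br(p)$ and let $n\in\Mod(\Sigma)$ be such that
$\rho\circ\beta_*=n\rho\, n^{-1}$. Then $\beta$ preserves $\Delta_0$ and
$n\in\Scal$.
\end{lemma}

\begin{proof}
Let $\Vcal$ be the set of curves $c$ for which $T_c$ is the image under $\rho$ of
a positively oriented meridian of $\Delta$. It is the union of the orbits of the
curves in $W$ under the monodromy group. The meridians of $\Delta\ssm\Delta_0$
give silent curves, and those of $\Delta_0$ give curves which cut off genus $4$.
As $g>7$, no curve of the first kind is homeomorphic to one of the second. So
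$\beta$ preserves $\Delta_0$.

Since $\beta_*$ permutes the meridians, $n$ preserves $\Vcal$ and hence the set of
its nonseparating members. These are null, and they normally generate $\ker\phi$
because of the block $U_3$. So $n\in\Scal$.
\end{proof}

\section{A surface of genus two and its periods}

\subsection{The action of the liftable braids}
The homomorphism $\theta\circ\rho$ kills the meridians of $\Delta\ssm\Delta_0$. It
therefore descends to
\[
\bar\rho\colon\pi_1(S^2\ssm\Delta_0)\to A,
\]
which takes every meridian to a point reflection. Its image is
$\langle z_0,z_1,z_2\rangle=2\ZZ^2\rtimes\{\pm1\}$.

Let $C\to S^2$ be the double cover branched over $\Delta_0$. It has genus two. We
write $\iota$ for its covering involution and put $H:=H_1(C;\ZZ)$. On loops that
lift to $C$ the values of $\bar\rho$ are translations, and $\bar\rho$ kills the
squares of the meridians. So it defines a surjection
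\[
u\colon H\twoheadrightarrow 2\ZZ^2 .
\]
We put $L:=\ker u$.

An arc that joins two points of $\Delta_0$ and avoids the other four has as its
preimage a nonseparating curve in $C$. If the meridians at its ends, transported
along the arc, are mapped by $\bar\rho$ to the reflections in the points $v$ and
$v'$, then $u$ takes the value $\pm2(v-v')$ on this curve. In particular, a
matching path with ends in $\Delta_0$ gives a class in $L$. Two disjoint such
paths, for instance those given by the first two twists of $U_0$ and of $U_1$,
give classes which span a primitive Lagrangian sublattice of $H$. Since $L$ has
rank two, it is that sublattice. So the intersection pairing identifies $L$ with
the dual of $H/L\cong 2\ZZ^2$.

By Lemma \ref{lem:rigid}, a homeomorphism representing an element of $\Br(p)$
preserves $\Delta_0$, and hence has two lifts to $C$. For a subgroup
$\Gamma\subset\Br(p)$, let $\widetilde\Gamma\subset\Mod(C)$ be the group of the
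classes of all these lifts. Then $\widetilde\Gamma/\langle\iota\rangle$ is a
quotient of $\Gamma$.

\begin{proposition}\label{prop:finite}
For every $h\in\widetilde{\Br(p)}$ there is an $M\in D$ with
$u\circ h_*=M\circ u$. In particular, $\widetilde{\Br(p)}$ preserves $L$ and acts
on $H/L$ and on $L$ through a finite group.
\end{proposition}

\begin{proof}
Suppose that $h$ lifts $\beta$, which we take to fix the base point, and let $n$
be as in Lemma \ref{lem:rigid}. Applying $\theta$ gives
$\bar\rho\circ\beta_*=\theta(n)\circ\bar\rho$. By Lemma \ref{lem:out}, $\theta(n)$
acts on the translations as an element of $D$. This proves the claim for the lift
that fixes the base point of $C$. The other lift differs from it by $\iota$, which
acts on $H$ as $-1\in D$.
\end{proof}

\subsection{A sequence of matching paths}\label{sub:paths}
Let $U$ be a block of consecutive twists in a positive relation whose product is
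$1$, and let $T$ be a twist outside this block. By Hurwitz moves we can slide $U$
past any twist without changing either of them. We can also slide $T$ past $U$ in
such a way that $T$ is unchanged and $U$ is conjugated by $T$, or by $T^{-1}$. So
Hurwitz moves can replace $U$ by its conjugate under $T^{\pm1}$ and leave
everything else as it was (compare \cite{Aur05}).

Put $\psi:=T_{d_1}T_{d_0}$. It follows that for every $k\in\ZZ$ the relation $W$
is Hurwitz equivalent to
\[
W_k:=U_0\;U_1\;(\psi^kU_2\psi^{-k})\;U_3 .
\]
In other words, $W_k$ is the value of $\rho$ on another standard system of
generators. Since $\theta(\psi)=z_1z_0$ is the translation by $(2,0)$, the six
meridians of $\Delta_0$ in that system are taken by $\bar\rho$ to the reflections
in the points
\begin{equation}\label{eq:centers}
(0,0),\ (0,0),\quad (1,0),\ (1,0),\quad (2k,1),\ (2k,1).
\end{equation}

The system determines disjoint discs $\Omega_0^k,\dots,\Omega_3^k$ in $S^2$, each
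containing the critical values of one block. The monodromy along the boundary of
each disc is trivial. For $i=0,1,2$, the two equal twists at the start of the
$i$th block give a matching path $\gamma_i^k\subset\Omega_i^k$. Now join
$\gamma_0^k$ to $\partial\Omega_2^k$ by an arc that avoids $\Delta$,
$\gamma_1^k$ and the interior of $\Omega_2^k$, and let $\eta^k$ be the band sum of
$\gamma_0^k$ and $\partial\Omega_2^k$ along it. The detour has trivial monodromy,
and so $\eta^k$ is a fourth matching path. We denote the preimages of $\gamma_i^k$
and $\eta^k$ in $C$ by $c_i^k$ and $e^k$.

\begin{lemma}\label{lem:lines}
The classes of the curves $c_1^k$, $k\in\ZZ$, span pairwise distinct lines in $L$.
\end{lemma}

\begin{proof}
The vanishing paths of the second and the fifth point in \eqref{eq:centers} make
up an arc which can be taken disjoint from $\gamma_1^k$. Its preimage in $C$ is
disjoint from $c_1^k$, and $u$ takes the value $\pm(4k,2)$ on it. So the class of
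$c_1^k$ is a nonzero linear form on $H/L\cong2\ZZ^2$ that vanishes on $(4k,2)$.
\end{proof}

\begin{lemma}\label{lem:separating}
The subgroup of $\Mod(C)$ generated by the twists along $c_0^k$, $c_1^k$, $c_2^k$
and $e^k$ contains the twist along a separating curve $x^k$ which has $c_1^k$ on
one side and $c_2^k$ on the other.
\end{lemma}

\begin{proof}
We drop the index $k$ and forget the points of $\Delta\ssm\Delta_0$. Cutting $S^2$
along $\gamma_1$ and $\gamma_2$ gives an annulus with two branch points. Its
preimage, which is $C$ cut along $c_1$ and $c_2$, is a four-holed sphere. After an
isotopy, $\gamma_0$ and $\eta$ have disjoint interiors and their union is a core
circle of the annulus. Then $c_0$ and $e$ meet in two points.

The involution $\iota$ exchanges the two sides of $c_0$, the two sides of $e$, and
the two boundary circles over either end of the annulus. So each of $c_0$ and $e$
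pairs a boundary circle over $\gamma_1$ with one over $\gamma_2$. The two pairings
are different, because there is an arc across the annulus that avoids $\gamma_0$
and crosses $\eta$ once. Hence $c_0$ and $e$ are two of the interior curves in a
lantern relation. The third, $x$, separates the two sides of $c_1$ from the two
sides of $c_2$. The relation says that $T_{c_1}^2T_{c_2}^2$ is the product of
$T_{c_0}$, $T_e$ and $T_x$ in some order.
\end{proof}

\section{Proof of the main theorem}

\subsection{The orbits of matching paths}
\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Lemma \ref{lem:rigid}, the group $\Br(p)$ permutes the matching paths with both
ends in $\Delta_0$. Assign to such a path the line in $L$ spanned by the class of
its preimage in $C$. By Proposition \ref{prop:finite}, the paths in a single orbit
give only finitely many lines. By Lemma \ref{lem:lines}, the paths $\gamma_1^k$
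give infinitely many.
\end{proof}

\subsection{The Torelli group in genus two}
A \emph{splitting} of $H$ is an unordered pair $\{H',H''\}$ of mutually orthogonal
sublattices of rank two with $H=H'\oplus H''$. An essential separating curve in
$C$ determines a splitting. Let $\Ical\subset\Mod(C)$ be the Torelli group, that
is, the kernel of the action on $H$.

\begin{theorem}[Mess \cite{Mess}]\label{thm:mess}
The group $\Ical$ is free. It has a basis which consists of twists along
separating curves, one for each splitting of $H$.
\end{theorem}

Two separating curves with the same splitting are equivalent under $\Ical$.
Indeed, $\Mod(C)$ is transitive on the essential separating curves, and the
stabilizer of such a curve maps onto the stabilizer
$(\SL_2(\ZZ)\times\SL_2(\ZZ))\rtimes\ZZ/2$ of its splitting. So $H_1(\Ical)$ is
the free abelian group on the set of splittings, the class of a separating twist
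is its splitting, and $\Mod(C)$ acts on $H_1(\Ical)$ by permuting this basis.

Let $\Lcal\subset\Mod(C)$ be the group of all $h$ with $u\circ h_*=u$. It contains
$\Ical$. It acts trivially on $H/L$, and hence on $L$.

\begin{corollary}\label{cor:rank}
The classes of the twists $T_{x^k}$, $k\in\ZZ$, span a subgroup of infinite rank
in $H_1(\Lcal)$.
\end{corollary}

\begin{proof}
The map $h\mapsto h_*-1$ embeds $\Lcal/\Ical$ in $\Hom(H/L,L)$, so this quotient
is a finitely generated free abelian group. The first term of the exact sequence
\[
H_2(\Lcal/\Ical)\to H_1(\Ical)_{\Lcal}\to H_1(\Lcal)
\]
is therefore finitely generated. The middle term is the free abelian group on the
set of $\Lcal$-orbits of splittings. So it suffices to show that the splittings of
the curves $x^k$ lie in infinitely many orbits.

The unordered pair $\{L\cap H',L\cap H''\}$ is an invariant of the $\Lcal$-orbit
of $\{H',H''\}$. For the splitting of $x^k$ it consists of the lines spanned by
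$c_1^k$ and $c_2^k$. By Lemma \ref{lem:lines}, infinitely many such pairs occur.
\end{proof}

\subsection{Infinite generation}
Part (i) of Theorem \ref{thm:main} is the case $\Gamma=\Br(p)$ of the following.

\begin{theorem}\label{thm:subgroups}
Let $\Gamma$ be a subgroup of $\Br(p)$ which contains the half twists along
$\gamma_0^k$, $\gamma_1^k$, $\gamma_2^k$ and $\eta^k$ for all $k\in\ZZ$. Then
$\Gamma$ has a subgroup of finite index whose abelianization has infinite rank. In
particular, $\Gamma$ is not finitely generated.
\end{theorem}

\begin{proof}
The half twist along an arc that joins two branch points lifts to the Dehn twist
along its preimage. So by Lemma \ref{lem:separating}, the group
$\widetilde\Gamma$ contains every $T_{x^k}$. These twists lie in $\Ical$, and
hence in $\widetilde\Gamma_0:=\widetilde\Gamma\cap\Lcal$. By Corollary
\ref{cor:rank}, the abelianization of $\widetilde\Gamma_0$ has infinite rank.

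By Proposition \ref{prop:finite}, $\widetilde\Gamma_0$ has finite index in
$\widetilde\Gamma$. It does not contain $\iota$, so it embeds with finite index in
the quotient $\widetilde\Gamma/\langle\iota\rangle$ of $\Gamma$. Its preimage in
$\Gamma$ is the subgroup we seek.
\end{proof}

\begin{remark}\label{rem:hurwitz}
The paths in Subsection \ref{sub:paths} can all be drawn in one disc that contains
$\Delta$ and has the base point on its boundary. The half twists along them are
then elements of the Artin braid group which fix the sequence $W$ under the
Hurwitz action. So Theorem \ref{thm:subgroups} applies to the image in $\Br(p)$ of
the Hurwitz stabilizer of $W$, and that stabilizer is not finitely generated
either.
\end{remark}

\section{Appendix: positive relations from double covers}

Let $B$ be any closed oriented surface, let $\Omega\subset B$ be a closed disc and
let $m\ge2$. We consider the double cover $\Sigma\to B$ that is branched at $2m$
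interior points of $\Omega$ and is trivial over $B\ssm\Omega$. Up to homeomorphism
it depends only on $m$ and the genus of $B$. By an \emph{arc} we mean here an
embedded arc in $B$ which joins two branch points and avoids the others.

\begin{proposition}\label{prop:appendix}
There is a positive relation in $\Mod(\Sigma)$ all of whose curves are preimages
of arcs, with at least one of these arcs contained in $\Omega$.
\end{proposition}

\begin{proof}
By the Riemann existence theorem, $B$ has a complex structure which admits a
simply branched cover $f\colon B\to\PP^1$ of degree $2m$, with one critical point
over each critical value. Choose $q\colon\PP^1\to\PP^1$ of degree two whose
critical values are not critical values of $f$. Then the curve
\[
\{(x,t)\in B\times\PP^1:\ f(x)=q(t)\}
\]
is smooth. Its line bundle $f^*\Ocal(1)\boxtimes\Ocal(2)$ is a square, because a
line bundle of even degree on a curve is one. So there is a smooth double cover of
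$B\times\PP^1$ branched along it.

Consider the projection of this double cover to the second factor. Its fiber over
$t$ is a double cover of $B$ branched over $f^{-1}(q(t))$. It is singular exactly
when $q(t)$ is a critical value of $f$. There is then one singular point, near
which the total space has an equation $w^2=x^2-t$. So the projection is a
Lefschetz fibration with at least one singular fiber. Along a vanishing path the
branch points move by an isotopy of $B$ until two of them collide, and so every
vanishing cycle is the preimage of an arc. This gives a positive relation of the
desired kind on a smooth fiber $\Sigma'\to B$.

Let $\gamma$ be one of the arcs that occur. It remains to find a disc in $B$ which
contains $\gamma$ and all the branch points in its interior, and outside which
$\Sigma'\to B$ is trivial. For then a homeomorphism of $B$ takes this disc to
$\Omega$ and lifts to a homeomorphism $\Sigma'\to\Sigma$.

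Start with any disc $\Omega'$ that contains $\gamma$ and the branch points in its
interior. As their number is even, the cover over $B\ssm\Omega'$ is given by a
class $\varepsilon\in H^1(B;\ZZ/2)$. Since $m\ge2$, there is a branch point which
is not on $\gamma$. Choose a loop $\ell$ based at that point which is Poincar\'e
dual to $\varepsilon$ and avoids $\gamma$ and the other branch points. Pushing the
point along $\ell$ gives a homeomorphism $h$ of $B$ which fixes $\gamma$ and the
branch points. For a loop $y$ in $B\ssm\Omega'$, the monodromy of the cover along
$h(y)$ is $\varepsilon(y)+\ell\cdot y=0$. So $h(\Omega')$ is a disc as required.
\end{proof}

\end{document}
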